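\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Spherical Means and Complex Noise]{A Short Proof of the Dimension-Free $L^p$-Maximal Inequality for Spherical Means in the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}
We give a short, self-contained proof of Krause's theorem that the spherical maximal function on $\{0,1\}^N$ is bounded on $L^p$, uniformly in $N$, for every $p>1$. The spherical means of a non-negative function are dominated \emph{pointwise} by noise operators with a slightly complex parameter, and these are controlled by Doob's inequality, Plancherel's theorem and the three-lines theorem. The resulting constant is $O((p-1)^{-2})$ as $p \to 1$.

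\section{Introduction}

Write $\I^N=\{0,1\}^N$ for the hypercube, with addition modulo $2$, and $|y|$ for the number of non-zero coordinates of $y \in \I^N$. Norms $\|\cdot\|_p$ are taken with respect to counting measure. The spherical means of $f:\I^N \to \C$ and their maximal function are
\[ \sigma_k*f(x) := \binom{N}{k}^{-1} \sum_{|y|=k} f(x+y), \qquad f^{**}(x) := \max_{0 \leq k \leq N} |\sigma_k*f(x)|. \]
Our purpose is to give a simple proof of the following result.

\begin{theorem}\label{big}
For each $1<p\leq\infty$ there is a constant $C_p$ such that
\[ \|f^{**}\|_p \leq C_p \|f\|_p \]
for all $N \geq 1$ and all $f:\I^N \to \C$. For $1<p\leq 2$ one may take $C_p = C(p-1)^{-2}$, with $C$ absolute.
\end{theorem}

The dimension-free bound is due to Harrow, Kolla, and Schulman \cite{HKS} for $p \geq 2$, and to Krause \cite{Kr} for all $p>1$. The proof in \cite{Kr} follows the method of Stein \cite{S} and Nevo--Stein \cite{NS}. Averages of the $\sigma_k$ are controlled by a maximal ergodic theorem. Their differences of every order are controlled in $L^2$ by decay estimates for Krawtchouk polynomials. The two bounds are then joined by analytic interpolation of Ces\`aro means of complex order. The same scheme underlies the extensions in \cite{GKK} and \cite{GX}.

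We work instead with the generating function of the spherical means,
\begin{equation}\label{e:T}
T_z f(x) := \frac{1}{(1+z)^N} \sum_{y \in \I^N} z^{|y|} f(x+y) = \frac{1}{(1+z)^N} \sum_{j=0}^N \binom{N}{j} z^j \, \sigma_j*f(x),
\end{equation}
where $\Re z \geq 0$, and with its maximal functions along rays,
\[ \M_\theta f(x) := \sup_{r>0} |T_{re^{i\theta}} f(x)|, \qquad -1 \leq \theta \leq 1. \]
For $r>0$, $T_r$ is the noise operator that flips each coordinate independently with probability $r/(1+r)$. The proof has two steps:
\begin{enumerate}
\item If $f \geq 0$, the last sum in \eqref{e:T} has non-negative coefficients, so each coefficient is controlled by the values of the sum on a short arc. This gives
\[ f^{**} \leq C \delta^{-1} \M_\delta f, \qquad 0<\delta\leq 1. \]
\item The operator $\M_0$ is bounded on every $L^p$, $p>1$, the operator $\M_1$ is bounded on $L^2$, and $\M_\delta f \leq (\M_0 f)^{1-\delta} (\M_1 f)^\delta$.
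\end{enumerate}
H\"older's inequality does the rest. We need no Krawtchouk polynomials, no separation of even and odd radii, no higher differences or Ces\`aro means, and no ergodic or operator interpolation theorem.

The ingredients have the following sources. Comparison of spheres with real noise is the starting point of \cite{HKS}; done pointwise, it loses a factor of $\sqrt N$. The work closest in method is that of Hormozi, Niksi\'nski, and Wr\'obel \cite{HNW} and of Jin and Su \cite{JS} on Euclidean balls in $\Z^d$. They too recover averages from a generating function on the circle through the saddle point. They expand the resulting multiplier to arbitrarily high order, and treat separately a second arc caused by parity and the remainder of the circle. In step (1), positivity makes all such analysis unnecessary. The device used there, integration against a triangular weight, is classical: it appears in Wiener's theorem on Fourier series with non-negative coefficients (see \cite{ARV}) and in the work of Erd\H{o}s and Fuchs \cite{EF}. Step (2) is a version of the maximal theorem for semigroups in complex time, going back to Stein \cite{S2} and Cowling \cite{Co}; we prove what we need in full. The new point, to our knowledge, is the pointwise inequality of step (1).

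In \S\ref{s:end} we test our estimates against a point mass.

\subsection{Notation}
The relation $X \lesssim Y$ means that $X \leq CY$, where $C$ depends on no parameter at all, and $X \approx Y$ means that $X \lesssim Y$ and $Y \lesssim X$. We put $p':=p/(p-1)$. The characters $\chi_S(x):=2^{-N/2}(-1)^{x \cdot S}$, $S \in \I^N$, form an orthonormal basis of $L^2(\I^N)$, and $\hat f(S)$ denotes the coefficient of $\chi_S$ in $f$.

\section{Proof of Theorem \ref{big}}

\subsection{Initial Reductions}
Since $f^{**} \leq |f|^{**}$, \emph{we assume throughout that $f \geq 0$}. It is also enough to treat $1<p\leq 2$. Indeed, the case $p=\infty$ is trivial, and for $2<p<\infty$ Jensen's inequality gives $(f^{**})^{p} \leq \big((f^{p/2})^{**}\big)^2$, to which the case $p=2$ applies.

\subsection{Noise Operators and Spectral Preliminaries}
For $f=\chi_S$, the first sum in \eqref{e:T} factors over the coordinates, and we obtain
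\begin{equation}\label{e:mult}
T_z \chi_S = \rho(z)^{|S|} \chi_S, \qquad \rho(z):=\frac{1-z}{1+z}.
\end{equation}
When $\Re z \geq 0$,
\begin{equation}\label{e:rho}
|\rho(z)|^2 = 1-\frac{4\Re z}{|1+z|^2} \leq 1, \qquad |\rho'(z)| = \frac{2}{|1+z|^2} \leq 2.
\end{equation}
Put $\tilde f(x):=f(x+(1,\dots,1))$. From \eqref{e:T} we read off the symmetries
\begin{equation}\label{e:sym}
|T_{\bar z} f| = |T_z f|, \qquad T_{1/z} f = T_z \tilde f.
\end{equation}
Hence $|T_{re^{i\theta}} f| = |T_{r^{-1}e^{i\theta}} \tilde f|$. As $f$ and $\tilde f$ have the same norms, we may restrict to $0<r\leq 1$ when bounding the operator norm of $\M_\theta$, at the cost of a factor of $2$.

\subsection{Three Estimates Along Rays}

\begin{lemma}\label{lines}
If $|\theta| \leq \delta \leq 1$, then $\M_\theta f \leq \M_\delta f \leq (\M_0 f)^{1-\delta} (\M_1 f)^{\delta}$ pointwise.
\end{lemma}
\begin{proof}
Hadamard's three-lines theorem says that if $F$ is bounded and holomorphic on the strip $|\Im w| \leq 1$, then $\sup_{u \in \RR}|F(u+i\theta)|$ is a log-convex function of $\theta \in [-1,1]$. By \eqref{e:mult} and \eqref{e:rho}, it applies to $F(w)=T_{e^w}f(x)$. So $\theta \mapsto \M_\theta f(x)$ is log-convex, which gives the second inequality. It is also even, by \eqref{e:sym}, which gives the first.
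\end{proof}

The next lemma is a case of Stein's maximal theorem \cite{S}. We give a martingale proof in the spirit of Rota \cite{R}, using the standard description of noise as an average of conditional expectations.

\begin{lemma}\label{real}
For $1<s<\infty$ we have $\|\M_0 f\|_s \leq 2s' \|f\|_s$.
\end{lemma}
\begin{proof}
Let $0<r\leq 1$. Flipping a coordinate with probability $r/(1+r)$ is the same as replacing it by a uniformly random bit with probability $t:=2r/(1+r) \leq 1$. Let $P_A$ be the operator that averages over the coordinates in $A \subset \{1,\dots,N\}$. Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$, and set $A(t):=\{j : U_j \leq t\}$. Then $T_r f=\mathbb{E}_U P_{A(t)} f$, so
\[ \Big\| \sup_{0<r\leq 1} T_r f \Big\|_s \leq \mathbb{E}_U \Big\| \sup_{0<t\leq 1} P_{A(t)} f \Big\|_s. \]
For fixed $U$ the sets $A(t)$ form a finite chain, so the $P_{A(t)}$ are conditional expectations onto nested $\sigma$-algebras of $\I^N$. Doob's inequality states that the maximal function of such a family has $L^s$ norm at most $s'\|f\|_s$.
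\end{proof}

We compare the ray $\theta=1$ with the real ray by the usual square function argument (cf.\ \cite{S2}).

\begin{lemma}\label{square}
We have $\|\M_1 f\|_2 \lesssim \|f\|_2$.
\end{lemma}
\begin{proof}
Put $h_r:=T_{re^{i}}f-T_r f$. By Lemma \ref{real}, it suffices to bound $\sup_{0<r\leq 1}|h_r|$ in $L^2$. Since $h_0=0$,
\begin{equation}\label{e:ftc}
\sup_{0<r\leq 1}|h_r|^2 \leq \int_0^1 2|h_r|\,|\partial_r h_r| \, dr \leq \int_0^1 \left( |h_r/r|^2+|\partial_r h_r|^2 \right) r \, dr.
\end{equation}
By \eqref{e:mult}, $\hat h_r(S)=m_{|S|}(r)\hat f(S)$, where $m_n(r):=\rho(re^{i})^n-\rho(r)^n$. Every $z$ on the segment from $r$ to $re^{i}$ has $|z| \leq 1$ and $\Re z \geq r\cos 1 \geq r/2$. There \eqref{e:rho} gives $|\rho(z)| \leq e^{-r/4}$, and hence $|(\rho^n)'(z)| \lesssim n e^{-nr/4}$. The segment has length at most $r$, so
\[ |m_n(r)/r|+|m_n'(r)| \lesssim n e^{-nr/4}. \]
Summing \eqref{e:ftc} over $\I^N$ and using Plancherel's theorem, we conclude that
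\[ \Big\| \sup_{0<r\leq 1}|h_r| \Big\|_2^2 \lesssim \sum_{S} |\hat f(S)|^2 \int_0^\infty |S|^2 e^{-|S|r/2} \, r \, dr \leq 4\|f\|_2^2. \qedhere \]
\end{proof}

These lemmas are linked to the spherical means by the following proposition, which is proved in \S\ref{s:prop}.

\begin{proposition}\label{main}
For $f \geq 0$ and $0<\delta\leq 1$, we have $f^{**} \lesssim \delta^{-1} \M_\delta f$ pointwise.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{big}, Assuming Proposition \ref{main}]
Write $p=1+\epsilon$ with $0<\epsilon\leq 1$, and put $q:=1+\epsilon/2$ and $s:=1+\epsilon/4$. Define $\delta \in (0,1)$ by
\[ \frac1q=\frac{1-\delta}{s}+\frac{\delta}{2}, \qquad \text{so that} \qquad \delta=\frac{2(q-s)}{q(2-s)} \geq \frac{\epsilon}{3}. \]
For any $E \subset \I^N$, Proposition \ref{main}, Lemma \ref{lines} and H\"older's inequality give
\[ \|(\one_E)^{**}\|_q \lesssim \delta^{-1} \|\M_0 \one_E\|_s^{1-\delta} \, \|\M_1 \one_E\|_2^{\delta}. \]
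By Lemmas \ref{real} and \ref{square}, therefore,
\begin{equation}\label{e:sets}
\|(\one_E)^{**}\|_q \leq B|E|^{1/q}, \qquad \text{where } 1 \leq B \lesssim \epsilon^{-2}.
\end{equation}

It remains to pass from sets to functions. This is a case of restricted-type interpolation \cite{SW}, but it is just as quick to do directly. Fix $x$ and $k$ with $u:=\frac12 \sigma_k*f(x)>0$. The function $\phi(t):=\sigma_k*\one_{\{f>t\}}(x)$ takes values in $[0,1]$, and $\int_0^\infty \phi=2u$. Since $(p-1)q'/q=2$, H\"older's inequality yields
\[ u \leq \int_u^\infty \phi(t) \, dt \leq \left( \int_0^\infty t^{p-1}\phi(t)^q \, dt \right)^{1/q} \left( \int_u^\infty \frac{dt}{t^2} \right)^{1/q'}. \]
The last factor is $u^{-1/q'}$, and $q(1+1/q')=p$, so $u^p \leq \int_0^\infty t^{p-1}\phi(t)^q\,dt$. Now take the maximum over $k$, sum over $x$, and apply \eqref{e:sets}:
\[ \aligned
2^{-p}\|f^{**}\|_p^p &\leq \int_0^\infty t^{p-1} \|(\one_{\{f>t\}})^{**}\|_q^q \, dt \\
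&\leq B^q \int_0^\infty t^{p-1} |\{f>t\}| \, dt \leq B^p \|f\|_p^p.
\endaligned \]
Thus we may take $C_p=2B$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{s:prop}
\begin{proof}
The means $\sigma_0*f$ and $\sigma_N*f$ are the limits of $T_{re^{i\delta}}f$ as $r \to 0$ and $r \to \infty$, so both are at most $\M_\delta f$. For $0<k<N$, set
\[ a:=\frac kN, \qquad r:=\frac{a}{1-a}, \qquad v:=Na(1-a), \qquad b_j:=\binom Nj a^j(1-a)^{N-j}. \]
At $z=re^{i\theta}$, the definition \eqref{e:T} reads
\begin{equation}\label{e:gen}
\sum_{j=0}^N b_j e^{ij\theta} \, \sigma_j*f = (1-a+ae^{i\theta})^N \, T_{re^{i\theta}}f.
\end{equation}
We multiply \eqref{e:gen} by $(1-|\theta|/\delta)e^{-ik\theta}$ and integrate over $[-\delta,\delta]$. Because
\[ \int_{-\delta}^{\delta} \left(1-\frac{|\theta|}{\delta}\right) e^{in\theta} \, d\theta = \frac{2(1-\cos n\delta)}{n^2\delta} \geq 0 \qquad (n \neq 0), \]
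every term with $j \neq k$ makes a non-negative contribution and can be dropped. On the right, $|T_{re^{i\theta}}f| \leq \M_\delta f$ by Lemma \ref{lines}. What remains is
\begin{equation}\label{e:key}
\delta \, b_k \, \sigma_k*f \leq \M_\delta f \cdot \int_{-\delta}^{\delta} |1-a+ae^{i\theta}|^N \, d\theta.
\end{equation}
For $|\theta| \leq 1$ we have $1-\cos\theta \geq \theta^2/3$, so
\[ |1-a+ae^{i\theta}|^N = \big(1-2a(1-a)(1-\cos\theta)\big)^{N/2} \leq e^{-v\theta^2/3}, \]
and the integral in \eqref{e:key} is $\lesssim v^{-1/2}$. On the other hand, Stirling's formula, in the form $n! \approx \sqrt n \,(n/e)^n$ for $n \geq 1$, gives
\[ b_k = \frac{N!}{k!\,(N-k)!} \cdot \frac{k^k (N-k)^{N-k}}{N^N} \approx \sqrt{\frac{N}{k(N-k)}} = v^{-1/2}. \]
The two factors $v^{-1/2}$ cancel, leaving $\delta \, \sigma_k*f \lesssim \M_\delta f$.
\end{proof}

\section{Growth of the Constants at the Endpoint}\label{s:end}
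The point mass $g:=\one_{\{0\}}$, for which $g^{**}(x)=\binom{N}{|x|}^{-1}$, was used in \cite[\S 4]{Kr} to rule out a dimension-free weak-type $(1,1)$ inequality. It also limits how far our estimates can be improved.

First, the factor $\delta^{-1}$ in Proposition \ref{main} has the right order. If $N$ is even, $|x|=N/2$ and $\delta=N^{-1/2}$, then
\[ \M_\delta g(x)=\sup_{r>0}\,(r+r^{-1}+2\cos\delta)^{-N/2}=\big(2\cos(\delta/2)\big)^{-N} \approx 2^{-N}, \]
whereas $g^{**}(x) \approx \delta^{-1}2^{-N}$.

Second, for $1<p\leq 2$ and $N=\lfloor 1/(p-1) \rfloor$,
\[ \|g^{**}\|_p^p=\sum_{k=0}^N \binom Nk^{1-p} \geq (N+1)\,2^{-N(p-1)} \geq \frac{1}{2(p-1)}. \]
Since $(p-1)^{-1/p} \approx (p-1)^{-1}$ in this range, the best constant in Theorem \ref{big} satisfies
\[ (p-1)^{-1} \lesssim C_p \lesssim (p-1)^{-2}. \]
We do not determine its exact order.

\begin{thebibliography}{99}

\bibitem{ARV}
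J. M. Ash, M. Rains, S. V\'agi. Fourier series with positive coefficients. Proc. Amer. Math. Soc. 101 (1987), 392--393.

\bibitem{Co}
M. G. Cowling. Harmonic analysis on semigroups. Ann. of Math. (2) 117 (1983), 267--283.

\bibitem{EF}
P. Erd\H{o}s, W. H. J. Fuchs. On a problem of additive number theory. J. London Math. Soc. 31 (1956), 67--73.

\bibitem{GX}
L. Gao, B. Xu. Dimension-free maximal inequalities for noncommutative spherical means over cyclic groups. arXiv:2511.13449.

\bibitem{GKK}
J. Greenblatt, A. Kolla, B. Krause. Dimension-free $L^p$-maximal inequalities in $\Z_{m+1}^N$. arXiv:1406.7229.

\bibitem{HKS}
A. W. Harrow, A. Kolla, L. J. Schulman. Dimension-free $L_2$ maximal inequality for spherical means in the hypercube. Theory Comput. 10 (2014), 55--75.

\bibitem{HNW}
M. Hormozi, J. Niksi\'nski, B. Wr\'obel. Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres. arXiv:2609.10763.

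\bibitem{JS}
K. Jin, Q. Su. Full-radius dimension-free maximal inequalities for discrete Euclidean balls. arXiv:2609.08433.

\bibitem{Kr}
B. Krause. Dimension-free $L^p$-maximal inequalities for spherical means in the hypercube. arXiv:1309.4466.

\bibitem{NS}
A. Nevo, E. M. Stein. A generalization of Birkhoff's pointwise ergodic theorem. Acta Math. 173 (1994), 135--154.

\bibitem{R}
G.-C. Rota. An ``Alternierende Verfahren'' for general positive operators. Bull. Amer. Math. Soc. 68 (1962), 95--102.

\bibitem{S}
E. M. Stein. On the maximal ergodic theorem. Proc. Natl. Acad. Sci. USA 47 (1961), 1894--1897.

\bibitem{S2}
E. M. Stein. Topics in harmonic analysis related to the Littlewood--Paley theory. Annals of Mathematics Studies 63. Princeton University Press, 1970.

\bibitem{SW}
E. M. Stein, G. Weiss. An extension of a theorem of Marcinkiewicz and some of its applications. J. Math. Mech. 8 (1959), 263--284.

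\end{thebibliography}
\end{document}
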